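# Axial Dark Matter from a Warped GUT: Lowering the Kaluza-Klein Scale without a Resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

In a warped $SO(10)\times U(1)_B$ Grand Unified Theory (GUT), the symmetry that protects the proton also stabilises a dark matter (DM) candidate. A recent analysis found that this scenario now requires a Kaluza-Klein (KK) scale of 17–23 TeV, with twice the DM mass within 30–40% of the KK resonance. We show that changing the boundary conditions of two singlets on the UV brane relaxes both requirements, with no new fields. We pair the singlet partner of the right-handed top with that of the left-handed top. When the two multiplets have equal bulk masses, the vector coupling of the resulting Dirac fermion to the $Z$ vanishes at tree level, for the full KK tower and to all orders in the Higgs vev. Annihilation remains $s$-wave. At unchanged gauge couplings we find a 2.1 TeV thermal relic at a KK scale of 10 TeV, with a cross section only 6% above its contact-interaction value. A weaker $SO(10)$ coupling allows 7 TeV. Both scales are set by $Z\to b\bar b$. Higgs exchange, the one-loop dipole moment and the leading loop logarithms lie well below current limits; one finite loop correction is only estimated. The DM remains a target for the Cherenkov Telescope Array Observatory (CTAO).

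## 1 Introduction

A warped extra dimension [1] can explain the Planck-weak hierarchy, and its unified version contains a natural WIMP. Suppressing proton decay in a warped $SO(10)$ GUT leads to a $Z_3$ symmetry under which the Standard Model (SM) is neutral. The lightest charged state, a singlet partner of the right-handed top, is then a stable Dirac fermion [2, 3].

Agashe, Banerjee, Panchal and Rodd recently confronted this model with present data [4]. Direct detection at LZ [5] requires $m_{\rm KK}\gtrsim17$ TeV. Their three variants with $SO(10)$ broken on the IR brane lose custodial symmetry and require 19–23 TeV. They measure proximity to the resonance by

$$\Delta=\frac{2m_\chi-m_{\rm KK}}{m_{\rm KK}},\tag{1.1}$$

and find that the relic density needs $|\Delta|\simeq0.3$–$0.4$. The little hierarchy implied by these KK scales leads them to add supersymmetry.

Here we ask whether the KK scale can instead be brought down. The direct detection bound comes from the vector coupling of DM to the $Z$, which arises because both chiralities of the DM belong to one 5D field. However, the top sector contains two singlets, one in the multiplet of $t_R^c$ and one in that of $Q_3=(t,b)_L$. As left-handed fields they have equal $SO(10)$ charges and opposite baryon numbers. A Dirac fermion built from them couples axially to the $Z'$ and $Z$, and vectorially to the baryon-number gauge boson. It therefore loses the dangerous coupling and keeps its $s$-wave annihilation.

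Several ingredients have precedents. Dirac DM with a purely axial coupling is known to avoid coherent scattering, and to be equivalent to two degenerate Majorana fermions in the absence of other interactions [6]. UV-brane masses for bulk singlets are familiar from the warped seesaw [7]. The closest construction in a warped GUT is that of Agashe, Blum, Lee and Perez [8], which predates the modern xenon limits. They removed the $Z$ coupling by choosing larger representations in which the DM has $T_{3R}=0$, whereas we keep all fermions in the $\mathbf{16}$. Inelastic DM has also been realised in warped space [9], but the Majorana mass it needs is forbidden here by the $Z_3$. To our knowledge, the pairing of the two top multiplets is new.

Section 2 identifies the origin of the existing bound. Section 3 constructs the model and derives the cancellation, and Sec. 4 gives the phenomenology. We conclude in Sec. 5 and collect the longer calculations in three appendices.

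## 2 Lessons from the Original Model

### 2.1 Setup

We use the framework of Ref. [4]. The group $SO(10)\times U(1)_B$ is unbroken in the bulk and on the IR brane at $z=z_v$. It is broken to the SM on the UV brane at $z=z_h$. We define $u=z/z_v$ and drop positive powers of $z_h/z_v$.

All non-SM gauge fields have $(-+)$ boundary conditions (BCs), including the $Z'$ and the baryon-number boson $\mathcal B$. Their lightest modes have $m_{\rm KK}=2.405/z_v$. We write

$$g_*^2=g_5^2k=g_{10}^2\,k\pi R,\qquad g_B^2=\big(g_B^{(5)}\big)^2k .\tag{2.1}$$

Reference [4] takes $g_{10}=g_W$, $k\pi R=32.2$ and $g_B=g_*$, so that $g_*^2=g_B^2=13.6$.

Each SM fermion has its own $\mathbf{16}$, and a zero mode with bulk mass $c$ has profile $\sqrt{1-2c}\,u^{-c}$. Two multiplets matter for us:

$$\mathbf{16}_+\ni Q_3\quad(B=+\tfrac13,\ c=c_Q),\qquad \mathbf{16}_-\ni t_R^c\quad(B=-\tfrac13,\ c=c_t).\tag{2.2}$$

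We call their SM-singlet components $\nu_\pm$. The top mass comes from the bulk coupling $\mathbf{16}_+\mathbf{16}_-\mathbf{10}_H$. As in the main text of Ref. [4], we treat the Higgs as a bulk scalar with the profile of an $A_5$ zero mode, whose normalised density is $2u$. We use $v=246$ GeV and a running top mass $m_t=145$ GeV at the KK scale.

### 2.2 Origin of the Bound

Let $J_H^\mu=iH^\dagger\overleftrightarrow D{}^\mu H$. After electroweak symmetry breaking, the operator

$$\mathcal L\supset-C_H\,\bar\chi\gamma_\mu\chi\,J_H^\mu\tag{2.3}$$

gives vector couplings of magnitude $C_H/2$ to neutrons and $(1-4s_W^2)C_H/2$ to protons, with opposite signs [10]. The average coupling per nucleon in xenon is $a_N=0.279\,C_H$. With $\mu_N$ the DM-nucleon reduced mass,

$$\sigma^{\rm SI}=\frac{\mu_N^2a_N^2}{\pi}=8.5\times10^{-42}\,{\rm cm}^2\,\big(C_H\,{\rm TeV}^2\big)^2 .\tag{2.4}$$

We use the same form of the LZ limit as Ref. [4],

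$$\sigma^{\rm SI}\le3\times10^{-47}\,{\rm cm}^2\,(m_\chi/{\rm TeV}).\tag{2.5}$$

In the original model, $\chi$ is the lightest $(-+)$ mode of $\nu_-$. At $c_t=0$ its mass is $\pi/2z_v=0.653\,m_{\rm KK}$, and its vector current is flat in $u$. Summing the $Z'$ tower as in App. A gives

$$C_H=\frac{7}{240}\,g_*^2z_v^2=\frac{2.29}{m_{\rm KK}^2}.\tag{2.6}$$

Equations (2.4) and (2.5) then require $m_{\rm KK}>18.7$ TeV, close to the 17 TeV of Ref. [4].

The other contributions do not help. Mixing with KK doublets has the same sign as Eq. (2.6), as we show in App. B. Interference with Higgs exchange has opposite signs for $\chi$ and $\bar\chi$, and drops out for a symmetric relic [3]. To lower the KK scale substantially, we must remove $C_H$ itself.

## 3 Axial DM from the Top Multiplets

### 3.1 Boundary Conditions and Spectrum

We change the BCs of $\nu_+$ and $\nu_-$ from $(-+)$ to $(++)$, and join them with a mass term on the UV brane. This term conserves the SM gauge group and baryon number, and hence the $Z_3$. It breaks the $B-L$ generator of $SO(10)$ by two units, as the ordinary seesaw mass does. It arises from $(\Phi^\dagger\mathbf{16}_+)(\Phi^\dagger\mathbf{16}_-)$, where $\Phi$ is the UV-brane scalar that already breaks this generator. All other BCs are unchanged.

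We take $c_Q=c_t=0$ and return to other values in Sec. 3.2. Let $\tilde\nu_\pm$ be the 5D Dirac partners of $\nu_\pm$, also written as left-handed fields. After rescaling by the warp factor and setting $z_v=1$, the mass terms are

$$-\mathcal L=\sum_\pm\int_0^1du\;\tilde\nu_\pm\partial_u\nu_\pm+d\,\nu_+\nu_-\big|_{u=0}+{\rm h.c.},\tag{3.1}$$

where $d$ is dimensionless and can be made positive by rephasing. The boundary terms in the variation give $\tilde\nu_\pm(1)=0$ and $\tilde\nu_\pm(0)=d\,\nu_\mp(0)$.

Write $\nu_\pm=f(u)\,\xi_\pm$ and $\tilde\nu_\pm=g(u)\,\xi_\mp$, with 4D Weyl fields $\xi_\pm$. A mode of mass $\theta/z_v$ obeys $f'=\theta g$ and $g'=-\theta f$. The lightest normalised solution is

$$f=\cos\theta(1-u),\qquad g=\sin\theta(1-u),\qquad m_\chi z_v=\theta=\arctan d .\tag{3.2}$$

Our DM is the Dirac fermion $\chi=(\xi_+,\xi_-^\dagger)$.

The $(-+)$ partners in both multiplets start at $\pi/2z_v$. The singlet is therefore lighter than all of them for every finite $d$. The relic density will select $d\simeq0.55$–$0.7$, for which the partners are at least 2.6 times heavier. Co-annihilation is then negligible, without the $SO(10)$-breaking bulk fermion masses used in Ref. [4]. We assume that the colour-triplet Higgs is also well above $m_\chi$, a weaker assumption than is needed for the heavier DM of that work.

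### 3.2 An Exchange Symmetry

The number currents of the two 5D singlets are $j_\pm=\nu_\pm^\dagger\bar\sigma\nu_\pm-\tilde\nu_\pm^\dagger\bar\sigma\tilde\nu_\pm$. Inserting Eq. (3.2),

$$j_\pm^\mu(u)=\pm\tfrac12\,\bar\chi\gamma^\mu\chi-\tfrac12\cos\big[2\theta(1-u)\big]\,\bar\chi\gamma^\mu\gamma^5\chi .\tag{3.3}$$

The $Z'$ couples to $j_++j_-$, which is purely axial at every point of the extra dimension. The $\mathcal B$ couples to $(j_+-j_-)/3$, which is purely vectorial.

This survives electroweak symmetry breaking. Consider the transformation

$$\mathcal C:\qquad\mathbf{16}_+\leftrightarrow\mathbf{16}_-,\qquad\mathcal B\to-\mathcal B,\tag{3.4}$$

which leaves the $SO(10)$ gauge fields and the Higgs unchanged. The argument has three steps.

**(i)** For $c_Q=c_t$, the bulk action of the two multiplets is invariant. In particular, the Yukawa coupling is invariant because the $\mathbf{10}$ lies in the symmetric product of two $\mathbf{16}$s.

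**(ii)** The BCs of their colourless components are invariant. The lepton doublet and the charged singlet are $(-+)$ in both multiplets, and Eq. (3.1) is symmetric. Only the quark BCs violate $\mathcal C$.

**(iii)** In a tree diagram where the DM line emits only colourless bosons, every fermion along that line is colourless. The sum of these diagrams therefore respects $\mathcal C$.

On the light mode, $\mathcal C$ exchanges $\xi_+$ and $\xi_-$, so it acts as charge conjugation. The bilinear $\bar\chi\gamma^\mu\chi$ is odd. The $Z$ is even, and it does not mix with $\mathcal B$ because the Higgs has no baryon number. Hence

$$C_H^{\rm tree}=0\qquad\text{for }c_Q=c_t .\tag{3.5}$$

The vector coupling vanishes for the entire KK tower, to all orders in $v$, and for any Higgs profile.

The equality of the bulk masses need not be precise. To first order in $c_Q$ and $c_t$, and at leading order in $\theta$, App. B gives

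$$C_H^{\rm tree}=\frac{4z_v^2}{225}\left(g_*^2-\frac{16m_t^2}{v^2}\right)(c_Q-c_t).\tag{3.6}$$

At the benchmarks below, each term separately satisfies LZ for $|c_Q-c_t|\lesssim0.19$, and the two terms partly cancel. The *sum* of the bulk masses affects the DM mass: for a light mode it multiplies $d$ by roughly $(z_v/z_h)^{c_Q+c_t}$. This is the usual exponential dependence of a warped fermion mass, and it can be absorbed into $d$.

Yukawa couplings to the remaining multiplets also violate $\mathcal C$, and enter $C_H$ quadratically. We assume that these 5D couplings are several times smaller than that of the top, as is the bottom coupling in the variants of Ref. [4], and neglect them.

### 3.3 Couplings to Quarks

Annihilation is controlled by

$$\mathcal L\supset-\bar\chi\gamma_\mu\chi\,\big(C_Q\,\bar Q_3\gamma^\mu Q_3+C_t\,\bar t_R\gamma^\mu t_R\big).\tag{3.7}$$

There are two contributions. Exchange of $\mathcal B$ in the $s$-channel has charge factor $1/9$ for both operators. Coloured gauge bosons in the $t$-channel connect $\nu_+$ to $Q_3$ and $\nu_-$ to $t_R^c$. After a Fierz transformation they give a factor $1/2$ times a chiral DM current, and so $1/4$ times the vector current.

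For flat profiles the sum over the KK tower is $z_v^2/12$ (App. A). Therefore

$$C_Q=C_t\equiv C=\frac{z_v^2}{12}\left(\frac{g_B^2}{9}R_s+\frac{g_*^2}{4}R_t\right).\tag{3.8}$$

The factors $R_{s,t}$ account for the finite DM mass at threshold. With $r=m_\chi^2/m_{\rm KK}^2$,

$$R_s=\frac1{1-4r},\qquad R_t\simeq(1-0.13\,\theta^2)\,\frac{1+r/2}{1+r}.\tag{3.9}$$

## 4 Results

We study two benchmarks, collected in Tab. 1. Benchmark I has the gauge couplings of Ref. [4]. Benchmark II keeps the same $g_B$ but lowers $g_{10}$ to the hypercharge coupling $g'\simeq0.36$, the low end of the range considered in Ref. [2]. The latter choice presumes sizeable threshold corrections in matching to the SM gauge couplings.

| | Benchmark I | Benchmark II |
|---|---|---|
| $g_*^2,\ g_B^2$ | 13.6, 13.6 | 4.2, 13.6 |
| $m_{\rm KK}$ [TeV] | 10 | 7 |
| Thermal $m_\chi$ [TeV] | 2.1 | 1.75 |
| $\theta$ | 0.51 | 0.60 |
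| $R_s,\ R_t$ | 1.21, 0.95 | 1.33, 0.92 |
| $C$ [TeV$^{-2}$] | 0.0243 | 0.0294 |
| $\Delta$ | $-0.58$ | $-0.50$ |
| $\sigma v$ relative to $R_s=R_t=1$ | 1.06 | 1.36 |
| $\sigma^{\rm SI}$, Higgs exchange [cm$^2$] | $1.8\times10^{-48}$ | $6.1\times10^{-48}$ |
| $\sigma^{\rm SI}$, photon logarithm [cm$^2$] | $6\times10^{-49}$ | $6\times10^{-49}$ |
| LZ limit [cm$^2$] | $6.3\times10^{-47}$ | $5.3\times10^{-47}$ |
| Dipole moment [$e$ cm] | $8\times10^{-21}$ | $4\times10^{-21}$ |
| Dipole limit of Ref. [4] [$e$ cm] | $3.9\times10^{-20}$ | $3.6\times10^{-20}$ |
| $\delta g_L^b$ | $1.0\times10^{-3}$ | $1.1\times10^{-3}$ |

**Table 1.** Thermal relics with $c_Q=c_t=0$, evaluated from the formulae in the text.

**Annihilation cross section:** Each massless Weyl fermion in Eq. (3.7) contributes $C^2m_\chi^2/2\pi$, and there are nine. The thermal value for a Dirac fermion [11] then gives

$$\sigma v=\frac{9C^2m_\chi^2}{2\pi}=4.4\times10^{-26}\,{\rm cm^3/s}\quad\Longrightarrow\quad C\,m_\chi=0.0513\ {\rm TeV}^{-1}.\tag{4.1}$$

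The axial couplings contribute only in the $p$-wave or with suppression by $m_t^2/m_\chi^2$. They change the abundance by a few percent.

At the couplings of Ref. [4], Eq. (4.1) reduces in the contact limit to

$$m_\chi\simeq\frac{m_{\rm KK}^2}{46\ {\rm TeV}}.\tag{4.2}$$

At $m_{\rm KK}=10$ TeV this is within 3% of the full solution. The pole plays essentially no role in setting the abundance.

**Direct detection at tree level:** With Eq. (3.5), the leading coherent amplitude is Higgs exchange. Appendix B gives the coupling $-y_\chi h\bar\chi\chi$ for arbitrary $\theta$,

$$y_\chi=-2\eta(\theta)\,\frac{m_\chi}{v}\,m_t^2z_v^2,\tag{4.3}$$

with $\eta(0)=1/15$, $\eta(0.5)=0.083$ and $\eta(0.6)=0.092$. Taking the nucleon scalar form factor to be $f_N=0.30$,

$$\sigma^{\rm SI}=\frac{\mu_N^2}{\pi}\left(\frac{y_\chi f_Nm_N}{v\,m_h^2}\right)^2=5.9\times10^{-43}\,y_\chi^2\ {\rm cm}^2 .\tag{4.4}$$

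This is 3% of the limit for Benchmark I and 12% for Benchmark II.

The $\mathcal B$ also couples to the tails of the light-quark profiles. For $c\ge0.6$ the overlap is at most $\langle u^2\rangle/2<9\times10^{-5}$. This gives $a_N<5\times10^{-5}\,{\rm TeV}^{-2}$, against a limit of about $7\times10^{-4}\,{\rm TeV}^{-2}$. Coloured exchange needs a light-quark admixture in the top multiplets, and is smaller still for CKM-sized mixing.

The axial analogue of $C_H$ is nonzero. At leading order in $\theta$ it is

$$\kappa=z_v^2\left(\frac{7g_*^2}{240}+\frac{8m_t^2}{15v^2}\right),\tag{4.5}$$

which equals $0.034$ and $0.036\ {\rm TeV}^{-2}$ at the two benchmarks. The spin-dependent neutron cross section is $3\mu_N^2(g_A\kappa/2)^2/\pi<2\times10^{-43}\,{\rm cm}^2$, with $g_A=1.27$. The LZ limit at these masses lies above $10^{-42}\,{\rm cm}^2$ [5].

**Dipole interactions of DM:** The magnetic moment is odd under $\mathcal C$, so at one loop it is generated only by the difference between the $(++)$ and $(-+)$ quark towers. In App. C we sum these towers for the lightest gauge mode. The KK quarks cancel about 80% of the zero-mode contribution, leaving

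$$|\mu_\chi|\simeq0.22\,\frac{e\,g_*^2\,m_\chi}{16\pi^2m_{\rm KK}^2}.\tag{4.6}$$

At both benchmarks this is at most about one fifth of the bound $8.57\times10^{-21}\sqrt{m_\chi/100\,{\rm GeV}}\;e\,$cm of Ref. [4]. We assume the CP symmetry that Ref. [4] invokes for the electron electric dipole moment, and so neglect that of the DM.

Both $y_\chi$ and $\mu_\chi$ scale as $m_\chi/m_{\rm KK}^2$, which is nearly constant along the thermal curve. The scattering processes retained in Ref. [4] therefore stay below their limits all the way down to the collider bound quoted there, $m_{\rm KK}\simeq5$ TeV.

**Loop-induced vector couplings:** Quark loops regenerate a vector coupling to nucleons. For top-philic DM the largest effect is normally the running [10]

$$\frac{dC_H}{d\ln\mu}\supset\frac{3y_t^2}{8\pi^2}\,\big(C_Q-C_t+C_H\big).\tag{4.7}$$

Here the right-hand side vanishes, by Eqs. (3.5) and (3.8). The remaining logarithm comes from mixing with the photon. A quark contributes in proportion to $N_cQ_f$ times its vector coupling, which is $C$ for the top and $C/2$ for the bottom. The induced proton coupling is

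$$|a_p|\simeq\frac{\alpha\,C}{3\pi}\left[2\ln\frac{m_{\rm KK}^2}{m_t^2}-\frac12\ln\frac{m_{\rm KK}^2}{m_b^2}\right]\simeq1.8\times10^{-4}\,{\rm TeV}^{-2}.\tag{4.8}$$

Multiplied by $Z/A=0.41$, this is about a tenth of the limiting amplitude.

There is also a finite one-loop contribution to $C_H$ at the KK scale, which we have not computed. LZ requires $|C_H|<2.7\times10^{-3}$ and $2.5\times10^{-3}\,{\rm TeV}^{-2}$ at the two benchmarks. We estimate the Yukawa part as $3y_t^2C/8\pi^2\simeq7\times10^{-4}\,{\rm TeV}^{-2}$. For the gauge part, we multiply the first term of Eq. (4.5) by $N_cg_*^2/16\pi^2$ and by the factor of 0.2 found for the dipole, which gives about $10^{-3}\,{\rm TeV}^{-2}$ or less.

These are estimates only, but the KK scale depends weakly on them. Along the thermal curve, $C_H$ divided by its limit falls roughly as $m_{\rm KK}^{-3}$. A correction twice as large as the limit would move the benchmarks to about 13 and 9 TeV, still well below 17 TeV.

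**Electroweak precision tests:** Custodial symmetry is unbroken on the IR brane, so the tree-level $\rho$-parameter bounds on the variants of Ref. [4] do not arise. The $S$ parameter for this Higgs profile is $\frac{3\pi}{2}v^2z_v^2$ [12], which gives 0.016 and 0.034. For comparison, the measured value is $S=-0.05\pm0.07$ [13]. We have not performed a correlated fit, which would require the one-loop $T$ parameter.

Since $Q_3$ is composite, we must also check $Z\to b\bar b$. We normalise the coupling so that $g_L^b\simeq-0.42$ in the SM. Appendix B shows that its shift is fixed by Eq. (4.5):

$$\delta g_L^b=\frac{\kappa v^2}{2}=\left(0.069\,\frac{g_*^2}{13.6}+0.032\right)\frac{{\rm TeV}^2}{m_{\rm KK}^2}.\tag{4.9}$$

The hadronic branching fraction shifts by $\delta R_b\simeq-0.78\,\delta g_L^b$. The measured value is $R_b=0.21629\pm0.00066$ and the SM value is $0.2158$ [13]. At $2\sigma$ this requires $\delta g_L^b\lesssim1.1\times10^{-3}$, and therefore

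$$m_{\rm KK}\gtrsim9.6\ {\rm TeV}\quad(g_{10}=g_W),\qquad m_{\rm KK}\gtrsim7.0\ {\rm TeV}\quad(g_{10}=g').\tag{4.10}$$

This is the strongest of the bounds we have computed, and we placed the benchmarks at its edge.

**Indirect detection:** The annihilation is $s$-wave, so it retains its thermal value today. By Eq. (3.7), the branching fractions are $2/3$ to $t\bar t$ and $1/3$ to $b\bar b$. A thermal relic near 2 TeV with such final states lies within the projected CTAO reach for an Einasto profile [4, 14]. The annihilation rate in the halo scales as $m_\chi^{-2}$, and is over thirty times that of the 12 TeV DM at the best point of Ref. [4]. We have not made a new sensitivity projection.

**Miscellaneous bounds:** Both benchmarks lie above the collider bound. As in Ref. [4], we assume flavour symmetries and neglect the radion. In our case the flavour structure should align the composite doublet with $b_L$. We also inherit the low 5D cutoff of that model, so the absolute numbers in both analyses carry $\mathcal O(1)$ uncertainties. The cutoff set by $SO(10)$ loops scales as $1/g_*^2$, and is about three times higher for Benchmark II.

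## 5 Conclusion

The high KK scale of warped GUT DM follows from a particular choice of BCs for two SM singlets. Pairing the singlets of the two top multiplets removes the tree-level vector coupling to the $Z$. The gauge group, the field content and the link between DM and proton stability are all preserved.

This has three consequences. First, the KK scale falls from 17 TeV to about 10 TeV at the same gauge couplings, and to 7 TeV at weaker coupling. The ratio $m_{\rm KK}^2/v^2$ is reduced by a factor of three to six, without supersymmetry. Second, the relic density no longer relies on the KK resonance. Third, the singlet is automatically lighter than its fermionic GUT partners.

The main calculation still missing is the finite one-loop $Z$ coupling. Our estimate places it not far below the LZ limit. If that is confirmed, the next generation of xenon detectors would test the model alongside CTAO, independently of the DM density at the Galactic centre.

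## A Sums over the Gauge KK Towers

At zero 4D momentum, the propagator of a $(-+)$ gauge field obeys $-\partial_z(z^{-1}\partial_z\mathcal G)=g_*^2\,\delta(z-z')$. It vanishes on the UV brane and has zero derivative on the IR brane. Hence

$$\mathcal G(u,u')=\tfrac12\,g_*^2z_v^2\,\min(u,u')^2 .\tag{A.1}$$

Two currents with densities $n_iu^{n_i-1}$ and charges $q_i$ then interact through $\mathcal L=-g_*^2z_v^2\,q_1q_2\,\omega\,J_1\!\cdot\!J_2$, where

$$\omega(n_1,n_2)=\int_0^1du\,u\,(1-u^{n_1})(1-u^{n_2})=\frac{n_1n_2\,(4+n_1+n_2)}{2(2+n_1)(2+n_2)(2+n_1+n_2)} .\tag{A.2}$$

A fermion has $n=1-2c$ and the Higgs has $n=2$. We need $\omega(1,1)=1/12$, $\omega(1,2)=7/60$ and $\partial_{n_1}\omega(1,2)=16/225$.

In units of $1/\sqrt{40}$, the $Z'$ charges of $\nu_\pm$ and $H$ are $5$ and $-2$. Their product is $-1/4$, which gives Eq. (2.6). The coloured bosons couple $\nu_\pm$ to the $\mathbf{10}$ of $SU(5)$ in the same multiplet with strength $g_5/\sqrt2$, which gives the factor $1/2$ in Sec. 3.3.

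The lightest gauge mode couples with profile $\sqrt2\,g_*F(u)$, where $F=uJ_1(2.405u)/J_1(2.405)$. Since $\int_0^1F\,du=0.4897$, its contribution to $\omega(1,1)$ is $2(0.4897/2.405)^2=0.0829$. This is 99.5% of the total, so it suffices to take the momentum dependence from this mode.

The vector current in Eq. (3.3) is flat for every $\theta$, which gives $R_s$. In the $t$-channel we have $t=-m_\chi^2$, giving $1/(1+r)$. The longitudinal part of the propagator acts as a scalar with relative coupling $\sqrt r$, and its Fierz transform supplies $1+r/2$.

Finally, each $t$-channel vertex contains the overlap $\hat F(\theta)$. We use $F\simeq\sin^2(\pi u/2)$, which differs from the exact profile by about 0.02 at most:

$$\hat F(q)\equiv\int_0^1du\,F(u)\cos q(1-u)\simeq\frac{\pi^2\sin q}{2q(\pi^2-q^2)} .\tag{A.3}$$

Then $\hat F(\theta)^2/\hat F(0)^2\simeq1-(\frac13-\frac2{\pi^2})\theta^2$, which completes $R_t$.

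## B Mixing through the Top Yukawa Coupling

We set $z_v=1$. The Higgs vev gives a bulk mass $h(u)=h_0u$ connecting the two multiplets. With $p=2-c_Q-c_t$,

$$m_t=\sqrt{(1-2c_Q)(1-2c_t)}\;h_0/p .\tag{B.1}$$

### B.1 Couplings to the Z

Consider a singlet zero mode $f$ with bulk mass $c$, and let $c'$ be the bulk mass of the other multiplet. The mode acquires a doublet component $n$ obeying $(\partial_u-c'/u)\,n=-hf$, with $n(1)=0$. The solution and its norm are

$$n=\sqrt{1-2c}\;\frac{h_0}{p}\,u^{c'}(1-u^p),\qquad\vartheta^2=\int_0^1n^2du=\frac{2p^2m_t^2}{(1-4c'^2)(1+2c'+p)(1+2c'+2p)} .\tag{B.2}$$

This component has $T_{3L}=-1/2$, so it shifts the $Z$ charge by $-\vartheta^2/2$. In the vacuum $J_H^\mu=-g_Zv^2Z^\mu/2$, so $Z'$ exchange shifts the same charge by $-g_*^2v^2\omega/8$. The two effects have the same sign. Together they give

$$\mathcal L=\sum_\pm\kappa_\pm\,\xi_\pm^\dagger\bar\sigma_\mu\xi_\pm\,J_H^\mu,\qquad\kappa_\pm=\frac{g_*^2}{4}\,\omega(1-2c,2)+\frac{\vartheta^2}{v^2},\tag{B.3}$$

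where $(c,c')=(c_Q,c_t)$ for $\kappa_+$ and $(c_t,c_Q)$ for $\kappa_-$.

At $c_Q=c_t=0$ we have $\vartheta^2=8m_t^2/15$, and both coefficients reduce to Eq. (4.5). The vector coupling is $C_H=(\kappa_--\kappa_+)/2$. At fixed $p=2$, $\partial_{c'}\ln\vartheta^2=-16/15$ at $c'=0$. Combining this with the derivative of $\omega$ gives Eq. (3.6).

The $b_L$ has the same profile as the massless $\nu_+$. It mixes with the $d^c$ partner in $\mathbf{16}_-$ through the same $h(u)$, which shifts $g_L^b$ by $+\vartheta^2/2$. Gauge exchange adds $g_*^2v^2\omega\,(T_{3R}-T_{3L})/4=g_*^2v^2\omega/8$, up to relative corrections of order $g_W^2/g_*^2$. The sum is Eq. (4.9).

### B.2 Coupling to the Higgs

We now set $c_Q=c_t=0$ and keep $\theta$ finite. For a bulk Higgs the Yukawa couplings of both chiralities must be retained [15]. Let $n$ and $\tilde n$ be the two chiral profiles of the doublet component. The mode equations are

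$$f'+hn=\theta g,\qquad-g'+h\tilde n=\theta f,\qquad n'+hf=\theta\tilde n,\qquad-\tilde n'+hg=\theta n,\tag{B.4}$$

with $n(1)=\tilde n(0)=0$. At second order in $h$, the mass shifts by $\delta\theta=\int_0^1h\,(gn+f\tilde n)\,du$.

Let $x=1-u$ and $n+i\tilde n=e^{i\theta x}W$. The last two equations become $W'=-he^{-2i\theta x}$. The BCs fix

$$W=ib+P(u),\qquad P(u)=\int_u^1h\,e^{-2i\theta x'}du',\qquad b=-\frac{{\rm Im}\,[e^{i\theta}P(0)]}{\cos\theta}=-h_0\,\frac{\tan\theta-\theta}{2\theta^2}.\tag{B.5}$$

We have $gn+f\tilde n={\rm Im}\,(e^{2i\theta x}W)$ and ${\rm Re}\,P(0)=h_0\sin^2\theta/2\theta^2$. Therefore

$$\delta\theta=b\,{\rm Re}\,P(0)+\frac{h_0^2}{6}\int_0^1dt\,(2-3t+t^3)\sin2\theta t .\tag{B.6}$$

Using $h_0=2m_t$, this is $\delta\theta=-\eta\,\theta\,m_t^2$ with

$$\eta(\theta)=\frac{\sin^2\theta\,(\tan\theta-\theta)}{\theta^5}+\frac{\sin2\theta-2\theta\cos2\theta}{4\theta^5}-\frac{2}{3\theta^2}.\tag{B.7}$$

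Since $m_t\propto v$, differentiating the DM mass with respect to $v$ gives Eq. (4.3).

As a check, for $\theta\to0$ the mass is $d\,f(0)^2$ divided by the squared norm of the mode. With $f(0)=1$, that squared norm is $1+\int n^2-2\int(1-u)hn=1+(\frac8{15}-\frac7{15})m_t^2$. This reproduces $\eta(0)=1/15$.

## C The Magnetic Dipole Moment

Let $\chi$ couple to a fermion of mass $m_f$ and charge $Q_f$ through a gauge boson of mass $M$, with chiral couplings $g_1$ and $g_2$. Adding the diagrams with the photon on each charged line gives, for $m_\chi\ll M$ [16],

$$\mu_\chi=\frac{eN_cQ_f}{16\pi^2M^2}\Big[m_\chi(g_1^2+g_2^2)A(y)-m_f\,g_1g_2\,B(y)\Big],\qquad y=\frac{m_f^2}{M^2},\tag{C.1}$$

up to an overall sign convention, where

$$A=\frac34\left[\frac{2-5y+y^2}{(1-y)^2}-\frac{2y^2\ln y}{(1-y)^3}\right],\qquad B=\frac{4-y}{1-y}+\frac{3y\ln y}{(1-y)^2}.\tag{C.2}$$

By $\mathcal C$, the two multiplets contribute with opposite signs. Loops involving the $W_R$ or any component of $\mathbf{10}_H$ cancel, since their fermions are $(-+)$ in both multiplets. The $Q$ and $u^c$ components remain. Each contributes the difference between a $(++)$ and a $(-+)$ tower, with total weight $N_c\,[(\frac23-\frac13)-(-\frac23)]=3$.

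In units of $1/z_v$, the fermion masses are $k_j=j\pi/2$, with $j$ even for $(++)$ and odd for $(-+)$. The massive modes have profiles $\sqrt2\,(\cos k_jx,\ \sin k_jx)$. Their couplings to $\chi$ and the lightest gauge mode satisfy $g_1\pm g_2=\sqrt2\,g_*\hat F(k_j\mp\theta)$. The zero mode has $g_1=g_*\hat F(\theta)$ and $g_2=0$. Extending the sum to negative $j$,

$$|\mu_\chi|=\frac{3e\,g_*^2\,|\Sigma|}{16\pi^2m_{\rm KK}^2z_v},\qquad\Sigma=\sum_{j\in\mathbb Z}(-1)^j\,\hat F(k_j-\theta)^2\,w_j,\qquad w_j=\theta A(y_j)-\frac{k_j}{2}B(y_j),\tag{C.3}$$

with $y_j=(k_j/2.405)^2$. For $\theta=0.5$, Eq. (A.3) gives:

| $j$ | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|---|---|
| $\hat F^2$ | 0.0023 | 0.0367 | 0.1404 | 0.2420 | 0.2150 | 0.0959 | 0.0170 |
| $w_j$ | 4.931 | 4.101 | 2.963 | 0.750 | $-1.617$ | $-2.921$ | $-3.860$ |

The remaining terms total less than $10^{-3}$. We obtain $\Sigma\simeq0.037$, compared with $0.18$ from the zero mode alone. The same sum at $\theta=0.6$ is $0.044$. In both cases $3\Sigma\simeq0.22\,\theta$, which is Eq. (4.6).
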